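\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{times}

\newcommand{\tvarset}{{\cal E}}
\newcommand{\meshvars}{\tvarset_{n \times n}}
\newcommand{\ftrans}{F_{\mathrm{trans}}}
\newcommand{\fsat}{F_{\mathrm{sat}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent{\it Proof:}}{\mbox{} $\Box$\par\medskip}

\begin{document}

\title{A Short Proof of the OBDD Lower Bound \\ for Transitivity Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Boolean function that tests whether a labeling of the
edges of a graph as ``equal'' or ``unequal'' is consistent with
transitivity.  Bryant and Velev gave a lower bound of $\Omega(2^{n/4})$
on the size of any Ordered Binary Decision Diagram (OBDD) for this
function when the graph is the $n \times n$ mesh, and a bound of
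$\Omega(2^{n/8})$ when the graph contains that mesh.

We prove a bound of $2^{\lceil n/2 \rceil}$ for both cases by one short
argument.  We cut the variable ordering as soon as a row or column is
complete, and then use assignments that make a few vertices unequal to
everything else.  The proof needs no bisection bound and no calculation.
\end{abstract}

\section{Introduction}

Suppose we have a set $\tvarset$ of Boolean {\em relational} variables,
where variable $e_{i,j} = e_{j,i}$ asserts that two distinct elements
$i$ and $j$ are equal.  Only some pairs need have a variable.  For an
assignment to describe a possible pattern of equalities, it must obey
every {\em transitivity constraint}
\begin{eqnarray}
e_{i_1,i_2} \land e_{i_2,i_3} \land \cdots \land e_{i_{k-1},i_k}
& \Rightarrow & e_{i_1,i_k}
\label{trans-equation}
\end{eqnarray}
whose variables all lie in $\tvarset$.  A formula $\ftrans(\tvarset)$,
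defined in the next section, expresses this requirement.

Such constraints arise in hardware verification, when a formula in the
logic of equality is translated into a propositional formula $\fsat$.
Goel, {\em et al.}~\cite{goel} showed that satisfying $\fsat$ subject to
transitivity is NP-hard, even if we already have an OBDD
\cite{bryant86} for $\fsat$.  Bryant and Velev \cite{bv} found an
unconditional obstacle to the use of OBDDs: the formula
$\ftrans(\tvarset)$ alone can require exponential size under every
variable ordering.  Their Theorem~3 gives the bound $\Omega(2^{n/4})$
when the variables are the edges of an $n \times n$ mesh.  Their
Corollary~1 gives $\Omega(2^{n/8})$ for any superset of these variables.

Their argument cuts the ordering in half and shows that many faces of
the mesh have edges on both sides of the cut.  To do so, it follows
Leighton's bisection argument \cite{leighton}: it embeds a complete
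bipartite graph in the planar dual and estimates how many paths can pass
through one vertex.  It then thins the faces by parity and builds a
fooling set \cite{bryant91}.  Supersets need a second thinning and a
second fooling set.  We know of no later proof of the theorem.  The
general bound of Amarilli, {\em et al.}~\cite{ams} in terms of pathwidth
concerns monotone formulas, and $\ftrans$ is not monotone.

We keep Bryant and Velev's plan of cutting, thinning, and fooling, but
change the cut and the assignments.  Cutting at the first completed row
or column makes the bisection argument unnecessary.  Working with
vertices in place of faces gives assignments that are transitive by
construction, whatever other variables are present.

Two of our ingredients have precedents elsewhere.  Stopping at the first
completed row or column is a familiar device in the study of grid
layouts; see \cite{chvatalova,ellis} for lower bounds in that area.  An
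independent set of vertices with edges on both sides of a cut, chosen so
that splitting them leaves the graph connected, is used by de Colnet and
Mengel \cite{dcm} for Tseitin formulas.  Our proof does not depend on
any of the cited results.

\section{Graph Formulation}

We identify each variable $e_{i,j} \in \tvarset$ with an edge $(i,j)$ of
an undirected graph $G(\tvarset)$.  An assignment makes every edge a
{\em 0-edge} or a {\em 1-edge}.  A {\em violation} is a path of 1-edges
joining the two ends of a 0-edge.  Thus the violations correspond
exactly to the false instances of Equation~\ref{trans-equation}.

As in \cite{bv}, formula $\ftrans(\tvarset)$ is the conjunction of those
instances for which $[i_1, \ldots, i_k, i_1]$ is a {\em chord-free}
cycle, that is, a simple cycle with no edge between nonconsecutive
vertices.  The following observation from \cite{bv} shows that the other
instances are redundant.  We include a proof for completeness.

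\begin{proposition}
An assignment satisfies $\ftrans(\tvarset)$ if and only if it has no
violation.
\label{violation-proposition}
\end{proposition}

\begin{proof}
Without a violation, every instance of Equation~\ref{trans-equation}
holds.  Otherwise, take a shortest violation.  Together with its 0-edge
it forms a simple cycle.  This cycle has no chord: a chord of value 1
would shorten the path, while a chord of value 0 would have its ends
joined by a shorter path of 1-edges.  Hence one of the conjuncts of
$\ftrans(\tvarset)$ is false.
\end{proof}

\section{Lower Bound on the OBDD Size}

An OBDD is a rooted acyclic graph whose terminal nodes are labeled 0 or
1.  Each other node tests a variable and has one outgoing arc for each
value.  Along every path, the tests follow one fixed ordering of the
variables.

The mesh $M_n$ has a vertex for each pair in $\{1, \ldots, n\}^2$, with
edges between horizontal and vertical neighbors.  We view each of its
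rows and columns as a path with $n-1$ edges, and write $\meshvars$ for
its set of edges.

\begin{theorem}
Let $n \geq 2$ and $\meshvars \subseteq \tvarset$.  For every variable
ordering, an OBDD for $\ftrans(\tvarset)$ has at least
$2^{\lceil n/2 \rceil}$ nodes.
\label{main-theorem}
\end{theorem}

Fix an ordering of $\tvarset$.  Let $A$ be its shortest prefix that
contains all edges of some row or column, and let $B$ consist of the
remaining variables.  Exchanging rows and columns if necessary, we may
assume that the last edge of $A$ completes a row $R$.  This edge lies in
no column, and so every column still has an edge in $B$.

\begin{figure}[t]
\setlength{\unitlength}{.22in}
\begin{center}
\begin{picture}(10,9)(-1,-0.5)
\multiput(0,0)(0,2){5}{\line(1,0){8}}
\multiput(0,0)(2,0){5}{\line(0,1){8}}
\put(0,6){\circle*{0.55}}
\put(4,4){\circle*{0.55}}
\put(8,2){\circle*{0.55}}
\put(0.45,7){\makebox(0,0){$B$}}
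\put(4.45,3){\makebox(0,0){$B$}}
\put(8.45,1){\makebox(0,0){$B$}}
\put(-0.7,4){\makebox(0,0){$R$}}
\linethickness{2.2pt}
\put(0,4){\line(1,0){8}}
\put(0,4){\line(0,1){2}}
\put(8,2){\line(0,1){2}}
\end{picture}
\end{center}
\caption{{\bf Choosing $S$ in $M_5$.}  Heavy edges are in $A$.  In each
odd column, we leave row $R$ and stop on meeting an edge of $B$.  The
stopping points form $S$.}
\label{mesh-figure}
\end{figure}

\begin{lemma}
There is a set $S$ of $\lceil n/2 \rceil$ mesh vertices such that
\begin{enumerate}
\item each $s \in S$ has mesh edges $(s,u) \in A$ and $(s,w) \in B$ with
$u, w \notin S$, and
\item the graph $M_n - S$ is connected.
\end{enumerate}
\label{vertex-lemma}
\end{lemma}

\begin{proof}
In each odd-numbered column, walk from $R$ toward a nearest edge of $B$
in that column, and put the vertex at which we first meet this edge into
$S$ (Figure~\ref{mesh-figure}).  This vertex also has an edge in $A$,
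namely the last edge we walked along, or an edge of $R$ if we did not
move.  Its mesh neighbors lie in its own column or in even columns, and
so they are not in $S$.

Deleting $S$ leaves the even columns intact.  Every remaining vertex of
an odd column is adjacent to the even column or columns beside it.  Each
odd column keeps $n - 1 \geq 1$ vertices, so consecutive even columns are
joined, and $M_n - S$ is connected.
\end{proof}

With this set in hand, we prove Theorem~\ref{main-theorem}.

\medskip
\begin{proof}
For each $X \subseteq S$, define an assignment $\chi_X$ to all of
$\tvarset$ by
\begin{eqnarray*}
\chi_X(e_{i,j}) = 1 & \Longleftrightarrow & i \notin X \mbox{ and } j \notin X.
\end{eqnarray*}
It has no violation, because a path of 1-edges avoids $X$, while every
0-edge has an end in $X$.  Write $\alpha_X$ and $\beta_X$ for its
restrictions to $A$ and $B$.  Follow $\alpha_X$ from the root of the
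OBDD until reaching a terminal or a test of a variable in $B$.  We claim
that different sets $X$ lead to different nodes.

Suppose that $X \neq Y$ lead to the same node, with, say,
$s \in X - Y$.  The OBDD then gives the combined assignment
$\alpha_X \cdot \beta_Y$ the same value as
$\alpha_Y \cdot \beta_Y = \chi_Y$, namely 1.  Take $u$ and $w$ as in
Lemma~\ref{vertex-lemma}.  Under $\alpha_X \cdot \beta_Y$:
\begin{itemize}
\item $(s,u) \in A$ is a 0-edge, since $s \in X$;
\item $(s,w) \in B$ is a 1-edge, since $s, w \notin Y$;
\item every edge of $M_n - S$ is a 1-edge, since it avoids both $X$ and $Y$.
\end{itemize}
Going from $s$ to $w$, and then through the connected graph $M_n - S$ to
$u$, we obtain a violation.  This contradicts
Proposition~\ref{violation-proposition}.  The OBDD therefore has at
least $2^{|S|} = 2^{\lceil n/2 \rceil}$ nodes.
\end{proof}

Taking $\tvarset = \meshvars$ gives Theorem~3 of \cite{bv}, and the
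general case gives its Corollary~1, each with a larger exponent.

Our assignments also avoid two difficulties in the arXiv version of
\cite{bv}.  There, each selected face has either four 1-edges or two
1-edges, all other edges have value 0, and the resulting assignments are
asserted to be transitive.  For the mesh, the selected faces are only
required to share no edges.  Four of them can then surround another face
and leave it with exactly one 0-edge.  For a superset, an added edge can
be a diagonal of a face with four 1-edges, and giving it value 0 creates
a violation.  Neither situation can occur for $\chi_X$, which comes from
an equivalence relation: each element of $X$ is alone in its class, and
all other elements form one class.

\section{Conclusion}

Once an OBDD has read a full row of the mesh but no full column, each
column has a vertex with one edge read and another unread.  Choosing
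such a vertex in every other column leaves the rest of the mesh
connected.  The OBDD must then remember which of the chosen vertices are
equal to the rest, and this takes $2^{\lceil n/2 \rceil}$ nodes.  Adding
relational variables, for example to make the graph chordal, does not
affect the argument.

\end{document}
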